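\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Entanglement growth and butterfly velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The butterfly velocity $v_B$ of a thermal state is the speed at which
commutators of local observables spread when they are measured in that state.
Mezei and Stanford argued in 2016 that this speed bounds the propagation of
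entropy, and in particular the entanglement velocity $v_E$. The rigorous bounds
for lattice systems use instead state-independent speeds of Lieb--Robinson type.
We consider spin systems with finite range interactions, in any dimension and at
any positive temperature. We prove that the information a region holds about an
arbitrary reference system stays inside its butterfly cone, up to an error of
lower order than time multiplied by area. This gives $v_E\le v_B$ for the
thermofield double, and $v_E\le(1-f)v_B$ on average over any decomposition of the
thermal state into initial states of entanglement fraction $f$. It also
determines the entanglement membrane tension outside the cone. The same method
bounds the Connes--Narnhofer--Thirring entropy of a spin chain. One example shows
that the bound on $v_E$ cannot hold for every individual initial state, and
another that the constants are optimal.
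\end{abstract}

\section{Introduction}
A quantum spin system consists of a lattice with a finite-dimensional quantum
system at each site. It evolves under a Hamiltonian that couples nearby sites.
Under this evolution an observable $V$ located at one site becomes an observable
$\tau_t(V)$ that involves more and more sites, and regions that were independent
become entangled. Each of these two processes has a speed.

Lieb and Robinson \cite{LR} showed that the operator norm of $[\tau_t(V),W]$ is
exponentially small when the sites of $V$ and $W$ are much farther apart than
$v_0t$. The speed $v_0$ accounts for the worst state of the system. If the
commutator is measured in a thermal state $\omega$, through the
out-of-time-order correlator
\[
\omega\big([\tau_t(V),W]^*[\tau_t(V),W]\big),
\]
one obtains a narrower cone, which depends on the temperature. Its slope is the
butterfly velocity $v_B$ \cite{SS,RS}. On a lattice it is commonly defined as the
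speed beyond which this correlator decays exponentially in time \cite{KHN,HH}.

The entanglement velocity $v_E$ describes the entropy of a large region when the
initial state has little entanglement. This entropy is expected to grow like
$s\,v_E\,t$ times the area of the boundary, where $s$ is the thermal entropy per
site. Hosur, Qi, Roberts and Yoshida \cite{HQRY} compared the two speeds. Mezei
and Stanford \cite{MS} treated the cone of the thermal commutator as if it were
an exact light cone, and applied the relativistic argument of Hartman and
Afkhami-Jeddi \cite{HA} (see also \cite{CLM}). They arrived at a monotonicity
property of relative entropy, at a ``tsunami'' bound on entropy growth, and at
\begin{equation}\label{eq:conj}
v_E\le v_B .
\end{equation}
The membrane theory of Jonay, Huse and Nahum \cite{JHN} assumes likewise that
the membrane tension takes its trivial value outside the butterfly cone. Couch,
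Eccles, Nguyen, Swingle and Xu \cite{CENSX} gave a physical argument for the
refinement $v_E\le (1-f)v_B$, where $f$ is the fraction of the thermal entropy
that is present initially. They point out that (\ref{eq:conj}) has no rigorous
proof, and they expect that their argument can be completed at infinite
temperature. To our knowledge, the bounds proved so far for general lattice
systems are those of \cite{BHV,VMV}, which involve the strength of the
interaction and do not see the state.
\medskip

{\it The difficulty is that the butterfly velocity concerns one pair of sites at
a time, while entropy concerns all the observables of a large region.}
\medskip

{\it At finite temperature, a generic operation on a large region also changes
its energy density. After such an operation the thermal commutator gives no
information.}
\medskip

We therefore use only operations that nearly preserve the thermal state. They
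discard a small cube and rebuild it from its surroundings, and they exist by a
theorem of Chen and Rouz\'e \cite{CR}. {\bf Lemma \ref{forget}} shows that a
suitable sequence of them erases almost all the information held in a large
region. It needs no mixing assumption, so it holds at phase transitions as well.
By {\bf Proposition \ref{blocks}} and {\bf Lemma \ref{commute}}, two such
sequences nearly commute when the butterfly cone separates them.

{\it The main result, {\bf Theorem \ref{main}}, states that if the butterfly cone
of a region $B$ lies well inside a region $A$ at time $t$, then
\begin{equation}\label{eq:intro}
I(E:B)_{\mathrm{time}\ 0}\le I(E:A)_{\mathrm{time}\ t}+o(|\partial_tA|)
\end{equation}
for every reference system $E$ correlated with the thermal state.} Here $I$ is
the mutual information, $\partial_tA$ is the layer of thickness $t$ around the
boundary of $A$, and $A$ has size polynomial in $t$.

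{\bf Corollary \ref{tsunami}} deduces the monotonicity property and the tsunami
bound of \cite{MS}, and the value of the membrane tension assumed in \cite{JHN}.
{\bf Corollary \ref{velocity}} proves (\ref{eq:conj}) for the thermofield double,
and the refinement of \cite{CENSX} for ensembles of initial states whose average
is thermal. Some such restriction is necessary: in the first example of Section
\ref{examples}, one product state of the correct energy violates
(\ref{eq:conj}).

Finally, {\bf Proposition \ref{cnt}} bounds the dynamical entropy of a spin chain
by its left and right butterfly velocities:
\[
h_\omega(\tau_1)\le s\,(v_B^++v_B^-).
\]

\section{Preliminaries}
\subsection{Spin systems and thermal states}
Each site of $\ZZ^d$ carries a fixed number of qubits, of total dimension $q$.
Distances are taken in the maximum norm. For $X\subset\ZZ^d$ let $M_X$ be the
algebra of observables in $X$, and put $\cA=M_{\ZZ^d}$. Let $\partial X$ be the
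set of sites of $X$ with a neighbour outside $X$, and $\partial_tX$ the set of
sites within distance $t$ of $\partial X$.

Fix a local self-adjoint observable $h$ and an inverse temperature
$0\le\beta<\infty$. The letter $c$ denotes positive constants that depend only on
$d,q,h,\beta$ and may change from line to line. Let $H_N$ be the sum of the
translates of $h$ on the torus $(\ZZ/N\ZZ)^d$. The Gibbs state and its
thermofield double are
\[
\rho_N=\frac{e^{-\beta H_N}}{\Tr e^{-\beta H_N}},\qquad
\Psi_N=\sum_j\rho_N^{1/2}|j\rangle\otimes|j\rangle ,
\]
where $j$ runs over the standard product basis. Fix any subsequence along which
$\Psi_N$ converges on local observables to a state $\Psi$ on $\cA\otimes\cA$. Its
first marginal $\omega$ is our thermal state. It is translation invariant, and we
assume neither uniqueness nor decay of correlations. We write $X'$ for the copy
of a region $X$ in the second factor.

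The dynamics is $\tau_t(a)=\lim_Ne^{itH_N}ae^{-itH_N}$, and it preserves
$\omega$. The second factor is a system of the same kind, with the transposed
interaction $h^T$ and a dynamics $\tau'_t$. Since
$(H_N\otimes1)\Psi_N=(1\otimes H_N^T)\Psi_N$, the evolved thermofield double
satisfies
\begin{equation}\label{eq:half}
\Psi_t:=\Psi\circ(\tau_t\otimes\id)=\Psi\circ(\tau_{t/2}\otimes\tau'_{t/2}).
\end{equation}

An \emph{extension} of $\omega$ is a state $\sigma$ on $M_E\otimes\cA$ with
marginal $\omega$ on $\cA$, where $E$ is any finite-dimensional system. We put
$\sigma_t=\sigma\circ(\id\otimes\tau_t)$. An \emph{ensemble} is a random state
$\psi$ on $\cA$ with $\EE\psi=\omega$, and we put $\psi_t=\psi\circ\tau_t$.

Let $\Pi_Y:\cA\to M_Y$ be the normalized partial trace. We use the Lieb--Robinson
bound in the following form \cite{LR,BHV}. There is $v_0>0$ such that, for finite
$X$ and every matrix $a$ with entries in $M_X$,
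\begin{equation}\label{eq:LR}
\|\tau_t(a)-\Pi_Y\tau_t(a)\|\le c\,|X|\,\|a\|\,e^{v_0|t|-\dist(X,Y^c)} .
\end{equation}
The size of the matrix plays no role, because its indices can be regarded as a
non-interacting part of one site.

\subsection{Entropy}
We write $S$ for the von Neumann entropy and $D(\cdot\|\cdot)$ for the relative
entropy. As usual $S(P|Q)=S(PQ)-S(Q)$, $I(P:Q)=S(P)-S(P|Q)$ and
$I(P:Q|Z)=S(P|Z)-S(P|QZ)$. The entropy density $s$ is the limit of
$S(X)_\omega/|X|$ along growing cubes.

We use strong subadditivity, data processing and the bound
$I(P:Q|Z)\le2\log\dim P$. We also use the identity $S(P|Q)=-S(P|Z)$, valid when
$PQZ$ is in a pure state. The Alicki--Fannes--Winter inequality \cite{Wi} gives
\begin{equation}\label{eq:AFW}
|I(P:Q)_\sigma-I(P:Q)_\chi|\le c\,\|\sigma-\chi\|_1^{1/2}\log\dim P ,
\end{equation}
whatever the dimension of $Q$.

\section{Butterfly velocities of a thermal state}
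\subsection{The commutator function}
Put $\|a\|_\omega=\omega(a^*a)^{1/2}$, and for $z\in\ZZ^d$ define
\[
\varepsilon(t,z)=\max\big\{\|[\tau_t(V),W]\|_\omega:\
W\in M_{\{0\}},\ V\in M_{\{z\}},\ \|V\|,\|W\|\le1\big\}.
\]
Call a function $g\ge0$ \emph{rapid} if $\log g(t)/(\log t)^d\to-\infty$ as
$t\to\infty$. For $d=1$ this means decay faster than every power of $t$.

\begin{defi}
A velocity $v\in\RR^d$ is quiet if it has a neighbourhood $\mathcal U$ such that
$\sup_{z\in t\mathcal U}\varepsilon(t,z)$ is rapid. The butterfly set $K$
consists of $0$ and of all velocities that are not quiet. The butterfly velocity
along a Euclidean unit vector $n$ is
\[
v_B(n)=\max_{v\in K}|n\cdot v| .
\]
\end{defi}

Exponential decay is rapid. So $K$ is contained in the set obtained by asking for
locally uniform exponential decay, and our bounds hold a fortiori for that
definition of $v_B$.

The quiet velocities form an open set, which contains $\{|v|>v_0\}$ by
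(\ref{eq:LR}). Hence $K$ is compact. Put $K_\eta=K+[-\eta,\eta]^d$. For every
$\eta>0$,
\begin{equation}\label{eq:uniform}
g_\eta(t):=\sup_{z\notin tK_\eta}\varepsilon(t,z)\quad\mbox{is rapid.}
\end{equation}
Indeed, (\ref{eq:LR}) applies when $|z|>(v_0+1)t$, and finitely many
neighbourhoods $\mathcal U$ cover the remaining velocities $z/t$.

By complex conjugation and the invariance of $\omega$, the commutator function of
the second factor is $\varepsilon(-t,z)=\varepsilon(t,-z)$. Its butterfly set is
therefore $-K$.

\subsection{From sites to blocks}
Multiplication on the right by a unitary does not preserve $\|\cdot\|_\omega$, so
the Leibniz rule alone does not control commutators of products. Interpolation
repairs this at the cost of a fixed exponent. A related H\"older-type inequality
for the KMS norm appears in \cite{CR}.

\begin{pro}\label{blocks}
There is $\alpha>0$ with the following property. Let $X,Y$ be finite, and suppose
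that $\varepsilon(t,y-x)\le\epsilon$ for all $x\in X$, $y\in Y$. Then for
$a\in M_X$ and $b\in M_Y$ of norm at most $1$,
\[
\|[\tau_t(b),a]\|_\omega\le e^{c(|X|+|Y|)}\epsilon^{2\alpha}.
\]
\end{pro}
\begin{proof}
We prove the inequality on the torus, with $\rho=\rho_N$ and
$\|a\|_\rho=\|a\rho^{1/2}\|_2$. Both sides pass to the limit.

For a one-site observable $W$, the $m$-fold commutator with $H_N$ has norm at
most $c^mm!\,\|W\|$ (see \cite[Theorem 6.2.4]{BR}). Hence there is
$\alpha\in(0,1/2)$, independent of $N$, with
$\|\rho^{-\alpha}W\rho^{\alpha}\|\le2\|W\|$. The same bound holds for
$\tau_t(W)$, since the evolution commutes with $\rho$.

Expand $a$ and $b$ in Pauli strings. There are $q^{2|X|}$ and $q^{2|Y|}$ terms,
with coefficients of modulus at most $1$. By the Leibniz rule, the commutator for
each pair of strings is a sum of $|X||Y|$ terms $G_1TG_2$. Here
$T=[\tau_t(V),W]$ is a commutator of one-site factors, $G_1$ is unitary, and
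$G_2$ is a product of at most $|X|+|Y|$ one-site factors, evolved or not. By
H\"older's inequality for Schatten norms,
\begin{align*}
\|G_1TG_2\rho^{1/2}\|_2
&\le\|T\rho^\alpha\|_{1/\alpha}\;\|\rho^{-\alpha}G_2\rho^\alpha\|\;
\|\rho^{1/2-\alpha}\|_{1/(1/2-\alpha)}\\
&\le2^{|X|+|Y|}\,\|T\rho^\alpha\|_{1/\alpha}.
\end{align*}
Complex interpolation for $z\mapsto T\rho^{z/2}$ on the strip
$0\le\operatorname{Re}z\le1$ gives
\[
\|T\rho^\alpha\|_{1/\alpha}\le\|T\|^{1-2\alpha}\|T\rho^{1/2}\|_2^{2\alpha}
\le2\epsilon^{2\alpha}.
\]
Summing over all the terms proves the claim.
\end{proof}

\begin{rem}
The set $K$ does not change if commutators are measured by the regulated norm
$\lim_N\|\rho_N^{1/4}T\rho_N^{1/4}\|_2$. For $T$ as above, the function
$p(u)=\|\rho^uT\rho^{1/2-u}\|_2$ is log-convex and $p(-\alpha)\le8$. Thus
$p(0)\le8\,p(1/4)^{4\alpha/(1+4\alpha)}$ and
$p(1/4)^2\le\|T\|_\rho\|T^*\|_\rho$.
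\end{rem}

\section{Area law and local Markov property}
The first statement is the thermal area law \cite{WVHC,KAA}. We include a short
proof of the form that we need.

\begin{pro}\label{area}
For finite disjoint regions $X$ and $Y$,
\[
S(XX')_\Psi\le c\,|\partial X|\qquad\mbox{and}\qquad
I(X:Y)_\omega\le c\,|\partial X| .
\]
\end{pro}
\begin{proof}
Write $H_N=H_0+V$, where $V$ collects the terms that meet both $X$ and its
complement. Then $V$ is a combination of Pauli strings whose coefficients have
total modulus $J\le c|\partial X|$. Expand $e^{-\beta H_N/2}$ in a Dyson series in
$V$. Each integrand $e^{-u_0H_0}P_1e^{-u_1H_0}\cdots P_me^{-u_mH_0}$, with Pauli
strings $P_i$ and $\sum u_i=\beta/2$, is a product operator across the cut. By
H\"older's inequality its Hilbert--Schmidt norm is at most
$(\Tr e^{-\beta H_0})^{1/2}$. Moreover
$\Tr e^{-\beta H_0}\le e^{\beta J}\Tr e^{-\beta H_N}$.

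It follows that the Schmidt coefficients $\sqrt{p_i}$ of $\Psi_N$, for the cut
between $XX'$ and the rest, have sum at most $e^{\beta J}$. Hence
$S(XX')\le2\log\sum\sqrt{p_i}\le2\beta J$. By data processing and purity,
$I(X:Y)\le2S(XX')$. Let $N\to\infty$.
\end{proof}

The next theorem is Corollary III.1 of \cite{CR}, specialized to our lattice. For
$\beta=0$ it is trivial.

\begin{thm}[Chen--Rouz\'e]\label{markov}
For every region $X$ of the torus and every $r\ge1$ there is a channel
$\mathcal R$, supported within distance $r$ of $X$, such that
\[
\big\|\mathcal R\big(q^{-|X|}1_X\otimes\Tr_X\rho_N\big)-\rho_N\big\|_1
\le e^{c|X|-r/c}.
\]
The constant does not depend on $N$.
\end{thm}

For fixed $X$ and $r$ such channels form a compact set, so the statement passes
to the limit.

\begin{pro}\label{refresh}
For every finite $X\subset\ZZ^d$ and $r\ge1$ there is a channel, supported within
distance $r$ of $X$, that begins by discarding $X$ and changes $\omega$ by at
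most $e^{c|X|-r/c}$ in norm.
\end{pro}

We say that this channel \emph{refreshes} $X$.

\section{Main results}
Theorem \ref{main} rests on two lemmas. Lemma \ref{forget} erases the information
held in a region while keeping the state thermal. We apply it twice: at time $0$
to move the information of $B$ into an external register, and at time $t$ to
erase the information outside $A$. Lemma \ref{commute} allows us to exchange the
order of these two operations. The register can then be filled from $A$ alone.

We first fix the scales. Given a rapid function $g$, put
$\ell=\lfloor(\log t)^{1/d}\rfloor$ and choose integers $r=r(t)$ such that
\[
\frac r{\log t}\to\infty,\qquad r\le(\log t)^2,\qquad
r^d=o\Big(\log\frac1{g(t)}\Big).
\]
From now on $t$ is large, and all finite regions have size at most a fixed power
of $t$. A quantity is \emph{negligible} if it is $O(t^{-j})$ for every $j$,
uniformly in the regions, the states and the reference systems. For every
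constant $c$, the two quantities
\[
\delta=e^{c\ell^d-r/c}\qquad\mbox{and}\qquad e^{cr^d}g(t)^{\alpha}
\]
are negligible.

Divide $\ZZ^d$ into cubes of side $\lceil\sqrt t\,\rceil$, called \emph{tiles}.
Let $D$ be a finite union of tiles. A \emph{sweep} of $D$ is a sequence of at
most $|D|$ channels from Proposition \ref{refresh}, each of which refreshes a cube
of side $\ell$ and is supported in $D$. Channels contract the norm. So if the
spins start in the state $\omega$, they stay within $|D|\delta$ of $\omega$
throughout a sweep.

The following lemma is in the spirit of Holley's free energy argument \cite{Ho}.
See \cite{BCV} for a related link between local stationarity and area laws in
quantum systems.

\begin{lem}\label{forget}
Let $D$ be a finite union of tiles, $Z$ a finite region disjoint from $D$, and
$R$ a finite-dimensional system. For every state on $RDZ$ that agrees with
$\omega$ on $DZ$, there is a sweep of $D$ after which
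\[
I(R:D|Z)\le c\,|D|/\ell .
\]
\end{lem}
\begin{proof}
Choose disjoint cubes $X_1,\dots,X_m$ of side $\ell$ whose $r$-neighbourhoods lie
in $D$, and put $X=\bigcup X_i$ and $Y=D\setminus X$. Working tile by tile, we
can arrange that $|Y|\le d(2r+\ell)|D|/\sqrt t\le|D|/\ell$. Put $U=D\cup Z$, and
consider the following functions of the state:
\[
J=I(R:D|Z)=I(R:U)-I(R:Z),\qquad \gamma_i=I(R:X_i\,|\,U\setminus X_i).
\]
Refreshing $X_i$ does not change $I(R:Z)$. Since it begins by discarding $X_i$,
it brings $I(R:U)$ down to at most $I(R:U\setminus X_i)$. It therefore lowers $J$
by at least $\gamma_i$.

Perform $m\ell\le|D|$ steps, each time refreshing a cube for which $\gamma_i$ is
largest. As $0\le J\le2|D|\log q$, there is a step just before which
$\max_i\gamma_i\le2|D|\log q/(m\ell)$. Stop the sweep there. In the resulting
state,
\begin{equation}\label{eq:gamma}
\sum_i\gamma_i\le\frac{2|D|\log q}{\ell}.
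\end{equation}
By the chain rule,
\[
J=I(R:Y|Z)+S(X\,|\,U\setminus X)-S(X\,|\,R,U\setminus X).
\]
The first term is at most $2|Y|\log q$, and the second is at most $\sum S(X_i)$.
By the chain rule and strong subadditivity,
$S(X|R,U\setminus X)\ge\sum_iS(X_i|R,U\setminus X_i)$. Hence
\begin{equation}\label{eq:J}
J\le2|Y|\log q+\sum_i\gamma_i+\sum_iI(X_i:U\setminus X_i).
\end{equation}
The state of $U$ is within $|D|\delta$ of $\omega$. By Proposition \ref{area} and
(\ref{eq:AFW}), each term of the last sum is at most
$c\ell^{d-1}+c\ell^d(|D|\delta)^{1/2}\le c\ell^{d-1}$. Since $m\ell^d\le|D|$, the
lemma follows from (\ref{eq:gamma}) and (\ref{eq:J}).
\end{proof}

Each channel of a sweep acts on at most $w=(3r)^d$ sites, so it has at most
$q^{2w}$ Kraus operators $a_\mu$. We dilate it to the isometry
$\sum_\mu a_\mu\otimes|\mu\rangle$, with a new register for each channel. The
product of these isometries is the \emph{isometry of the sweep}. If every $a_\mu$
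is replaced by $\tau_t(a_\mu)$, we speak of the sweep \emph{at time $t$}.
Isometries with different registers can be composed in either order, so their
commutator is well defined.

\begin{lem}\label{commute}
Let $\Theta_0$ be the isometry of a sweep of $D_1$ at time $0$, and $\Phi$ that
of a sweep of $D_2$ at time $t$. Suppose that $\varepsilon(t,y-x)\le g(t)$ for
all $x\in D_1$, $y\in D_2$. Let $\xi$ be a vector, in any representation of
$\cA$, that induces the state $\omega$. Then $\|[\Theta_0,\Phi]\xi\|$ is
negligible.
\end{lem}
\begin{proof}
Write $\Theta_0=\theta_m\cdots\theta_1$ and $\Phi=\phi_{m'}\cdots\phi_1$. With
the obvious notation for partial products,
\[
[\Theta_0,\Phi]\xi=\sum_{i,j}\theta_{>i}\,\phi_{>j}\,[\theta_i,\phi_j]\,\xi_{ij},
\qquad\xi_{ij}=\phi_{<j}\,\theta_{<i}\,\xi .
\]
Because $\omega$ is invariant under $\tau_t$, the state induced on $\cA$ by
$\xi_{ij}$ is within $(m+m')\delta$ of $\omega$. Let $a_\mu$ and $\tau_t(b_\nu)$
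be the Kraus operators of $\theta_i$ and $\phi_j$. Then
\[
T:=[\theta_i,\phi_j]^*[\theta_i,\phi_j]
=\sum_{\mu,\nu}[a_\mu,\tau_t(b_\nu)]^*[a_\mu,\tau_t(b_\nu)]
\]
belongs to $\cA$ and has norm at most $4$. Proposition \ref{blocks} gives
\[
\|[\theta_i,\phi_j]\xi_{ij}\|^2\le\omega(T)+4(m+m')\delta
\le e^{cw}g(t)^{4\alpha}+4(m+m')\delta .
\]
This is negligible, and the number of pairs $(i,j)$ is polynomial in $t$.
\end{proof}

\begin{thm}\label{main}
For all $\eta>0$ and $k\ge1$ there is $t_0$ such that the following holds for
$t\ge t_0$. Let $A$ and $B$ be non-empty regions with
\begin{equation}\label{eq:cone}
(B+tK_\eta)\cap\ZZ^d\subset A
\end{equation}
and $|A|\le t^k$. Then every extension $\sigma$ of $\omega$, to a reference
system $E$ of any finite dimension, satisfies
\[
I(E:B)_\sigma\le I(E:A)_{\sigma_t}+\frac{c\,|\partial_tA|}{(\log t)^{1/d}} .
\]
\end{thm}
\begin{proof}
Choose the scales for the rapid function $g=g_{\eta/2}$ of (\ref{eq:uniform}).

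{\it Step 1: the regions.} Let $\tilde B$ be the union of the tiles that meet
$B$, let $\tilde A$ be the union of the tiles contained in $A$, and put
$C=\ZZ^d\setminus\tilde A$. Tiles have diameter $o(t)$, so (\ref{eq:cone}) gives
$y-x\notin tK_{\eta/2}$ for $x\in\tilde B$ and $y\in C$. In particular
$\tilde B\subset\tilde A$, and $\varepsilon(t,y-x)\le g(t)$ for all such pairs.
By data processing it is enough to compare $I(E:\tilde B)_\sigma$ with
$I(E:\tilde A)_{\sigma_t}$.

Let $B_1$ be the union of the tiles of $\tilde B$ within distance $(v_0+1)t$ of
$C$, and put $B_2=\tilde B\setminus B_1$. Let $C_1$ be the union of the tiles of
$C$ within distance $(v_0+1)t$ of $\tilde B$. Every site of $B_1\cup C_1$ lies
within $(v_0+2)t$ of $\partial A$. Take a maximal family of disjoint balls of
radius $t$ centred in $\partial A$. The concentric balls of radius $(v_0+4)t$
cover $B_1\cup C_1$, and therefore
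\begin{equation}\label{eq:volume}
|B_1|+|C_1|\le c\,|\partial_tA| .
\end{equation}

{\it Step 2: extraction at time $0$.} Purify the restriction of $\sigma$ to
$E\tilde B$ by a finite-dimensional system $G$. Apply Lemma \ref{forget} with
$R=EG$, $D=B_1$ and $Z=\emptyset$, and let $\Theta_0$ be the isometry of the
resulting sweep. Let $\theta_*$ be the isometry that moves the contents of $B_2$
to a new register and leaves a fixed pure state in $B_2$. Put
$\Theta=\theta_*\Theta_0$, and let $F$ be the collection of all its registers.
Then $\log\dim F\le cw|A|$.

Before $\Theta$ acts, $EG\tilde B$ is pure, so $S(E|\tilde B)=-S(E|G)$.
Afterwards $EGB_1F$ is pure, so $S(E|F)=-S(E|GB_1)$. The state of $EG$ has not
changed. Hence
\[
I(E:\tilde B)_{\rm before}-I(E:F)_{\rm after}=I(E:B_1|G)_{\rm after}
\le I(EG:B_1)_{\rm after}\le c|B_1|/\ell .
\]
Let $\xi$ be the cyclic vector of the GNS representation of $\sigma$. The state
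of $EF$ after $\Theta$ depends only on the restriction of $\sigma$ to
$E\tilde B$, so we have shown that
\begin{equation}\label{eq:step2}
I(E:\tilde B)_\sigma\le I(E:F)_{\Theta\xi}+c|B_1|/\ell .
\end{equation}

{\it Step 3: erasure at time $t$.} Apply Lemma \ref{forget} to $\sigma_t$, with
$R=E$, $D=C_1$ and $Z=\tilde A$. Let $\Phi$ be the isometry of this sweep at time
$t$. Let $\chi$ be the state induced by $\Phi\xi$ on $M_E\otimes\cA$. Then
$\chi_t=\chi\circ(\id\otimes\tau_t)$ is the result of applying the sweep to
$\sigma_t$. The sweep does not touch $E\tilde A$, so
\begin{equation}\label{eq:step3}
I(E:\tilde AC_1)_{\chi_t}
=I(E:\tilde A)_{\sigma_t}+I(E:C_1|\tilde A)_{\chi_t}
\le I(E:\tilde A)_{\sigma_t}+c|C_1|/\ell .
\end{equation}

{\it Step 4: exchange of the two operations.} We have
\[
[\Theta,\Phi]\xi=\theta_*[\Theta_0,\Phi]\xi+[\theta_*,\Phi]\Theta_0\xi .
\]
The first term is negligible by Lemma \ref{commute}. The second has norm at most
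$c|A|e^{-t}$ by (\ref{eq:LR}), because $\dist(B_2,C_1)>(v_0+1)t$. The isometry
$\Phi$ acts neither on $E$ nor on $F$, so $\Phi\Theta\xi$ and $\Theta\xi$ induce
the same state on $EF$. Thus the states induced on $EF$ by $\Theta\xi$ and by
$\Theta\Phi\xi$ differ negligibly.

Define a unital completely positive map $\Gamma:M_F\to M_{\tilde B}$ by
$\Gamma(b)=\Theta^*(1\otimes b)\Theta$. The state induced on $EF$ by
$\Theta\Phi\xi$ is
\[
\chi\circ(\id\otimes\Gamma)=\chi_t\circ(\id\otimes\tau_{-t}\Gamma).
\]
The complement of $\tilde A\cup C_1$ is farther than $(v_0+1)t$ from $\tilde B$.
By (\ref{eq:LR}), this state is within $c|A|e^{-t}$ of
\[
\chi_t\circ(\id\otimes\Pi_{\tilde A\cup C_1}\tau_{-t}\Gamma).
\]
The last state is obtained from $\chi_t$ by a channel from $\tilde AC_1$ to $F$.
Apply data processing, and then (\ref{eq:AFW}) with $P=F$. As $\log\dim F$ is
polynomial in $t$, we get
\begin{equation}\label{eq:step4}
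I(E:F)_{\Theta\xi}\le I(E:\tilde AC_1)_{\chi_t}+\mbox{negligible}.
\end{equation}
The theorem follows from (\ref{eq:volume}), (\ref{eq:step2}), (\ref{eq:step3})
and (\ref{eq:step4}).
\end{proof}

\begin{rem}\label{general}
The proofs use only three properties of $\tau_t$. It commutes with translations,
it satisfies (\ref{eq:LR}), and it is a limit of unitary evolutions on the tori
that commute with $H_N$. All our results therefore hold when $H_N$ is any finite
range conserved quantity of the dynamics. They also hold, at integer times, for
quantum cellular automata that conserve $H_N$. Taking $h=0$ covers every
translation invariant circuit, periodic in time, at infinite temperature.
\end{rem}

\begin{cor}\label{tsunami}
Fix $\eta>0$ and $k\ge1$, and let $t\to\infty$ with $t\le L\le t^k$. Let $A$ and
$B$ be the sets of lattice points of two convex sets of diameter $O(L)$. Assume
(\ref{eq:cone}) and $|A\setminus B|=O(tL^{d-1})$. Then, uniformly over all
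ensembles $\psi$,
\begin{gather}
\EE\Big(D(\psi|_B\,\|\,\omega|_B)-D(\psi_t|_A\,\|\,\omega|_A)\Big)_+
=o(tL^{d-1}),\label{eq:mono}\\
\EE S(A)_{\psi_t}\le\EE S(B)_\psi+s\,|A\setminus B|+o(tL^{d-1}).\label{eq:tsu}
\end{gather}
The thermofield double satisfies
\begin{equation}\label{eq:membrane}
S(AB')_{\Psi_t}=s\,|A\setminus B|+o(tL^{d-1}).
\end{equation}
\end{cor}
\begin{proof}
By convexity, $|\partial A|$ and $|\partial B|$ are $O(L^{d-1})$, and
$|\partial_tA|=O(tL^{d-1})$. So the error in Theorem \ref{main} is $o(tL^{d-1})$.
Fill $A\setminus B$ with cubes of a fixed side $m$, leaving out $O(mL^{d-1})$
sites, and add these cubes to $B$ one at a time. By Proposition \ref{area}, each
cube increases the entropy by its own entropy plus $O(m^{d-1})$. Letting
$m\to\infty$ after $t\to\infty$ gives
\begin{equation}\label{eq:density}
S(A)_\omega-S(B)_\omega=s\,|A\setminus B|+o(tL^{d-1}).
\end{equation}

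The quantities in (\ref{eq:mono}) and (\ref{eq:tsu}) are continuous functions of
$\psi|_B$ and $\psi_t|_A$, whose supports lie in those of $\omega|_B$ and
$\omega|_A$. We may therefore assume that $\psi$ takes finitely many values
$\psi^j$, with probabilities $p_j$. For the extension
$\sigma=\sum_jp_j|j\rangle\langle j|\otimes\psi^j$ we have
\[
I(E:B)_\sigma=\EE D(\psi|_B\,\|\,\omega|_B)=S(B)_\omega-\EE S(B)_\psi ,
\]
and similarly for $A$ at time $t$. Theorem \ref{main} and (\ref{eq:density}) now
give (\ref{eq:tsu}).

For (\ref{eq:mono}), first merge all the $\psi^j$ for which the difference is
non-positive into a single state $\psi^*$, of weight $p_*$. Apply the theorem to
this new ensemble. Since $p_*\psi^*_t\le\omega$, the merged state contributes at
most $p_*\log(1/p_*)\le1$ to the right side. Its contribution to the left side is
non-negative, and (\ref{eq:mono}) follows.

Finally take $E=B'$ and $\sigma=\Psi$. By Proposition \ref{area},
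$I(B':B)_\Psi\ge2S(B)_\omega-c|\partial B|$. The theorem yields
\[
S(AB')_{\Psi_t}=S(A)_\omega+S(B)_\omega-I(B':A)_{\Psi_t}
\le S(A)_\omega-S(B)_\omega+o(tL^{d-1}).
\]
The Araki--Lieb inequality gives the matching lower bound
$S(A)_\omega-S(B)_\omega$. With (\ref{eq:density}) this proves
(\ref{eq:membrane}).
\end{proof}

Statement (\ref{eq:mono}) is the monotonicity property of \cite{MS}, for most
members of the ensemble, and (\ref{eq:tsu}) is their tsunami bound. For $d=1$,
$B=[-L,L]$ and $A=[-L-vt,L+vt]$, the line tension $\mathcal E(v)$ of \cite{JHN}
is defined by $S(AB')_{\Psi_t}\sim2s\,\mathcal E(v)\,t$. So when $s>0$,
(\ref{eq:membrane}) says that $\mathcal E(v)$ exists and equals $v$ for all
$v>v_B$.

Say that an ensemble has \emph{entanglement fraction} $f\in[0,1]$ if
$\EE S(X)_\psi=fs|X|+O(|\partial X|)$ for finite $X$. Ensembles of pure product
states have $f=0$. At every temperature, so does any limit of White's ensembles
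of minimally entangled typical thermal states \cite{Wh}. These states are
proportional to $\rho_N^{1/2}|j\rangle$, and they arise by measuring the second
factor of $\Psi_N$ site by site. Such a measurement does not increase the average
entanglement, so Proposition \ref{area} applies.

\begin{cor}\label{velocity}
Let $\Omega\subset\RR^d$ be a convex body with smooth boundary and outer normal
$n$, and put $A=L\Omega\cap\ZZ^d$. Let $t\to\infty$ with $L/t\to\infty$ and
$L\le t^k$ for a fixed $k$. Then
\[
\limsup\frac{S(AA')_{\Psi_t}}{tL^{d-1}}\le s\int_{\partial\Omega}v_B(n),
\]
and every ensemble of entanglement fraction $f$ satisfies
\[
\limsup\frac{\EE S(A)_{\psi_t}-\EE S(A)_\psi}{tL^{d-1}}
\le(1-f)\,s\int_{\partial\Omega}v_B(n).
\]
For $d=1$ the integral is the sum over the two endpoints.
\end{cor}
\begin{proof}
Let $\bar K_\eta$ be the convex hull of $K_\eta\cup(-K_\eta)$. Its support
function is $v_B(n)+O(\eta)$. For $u\in\{t/2,t\}$ let $B_u$ be the set of lattice
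points $x$ with $x+u\bar K_\eta\subset L\Omega$. These are the lattice points of
a convex set, and
\[
|A\setminus B_u|=uL^{d-1}\Big(\int_{\partial\Omega}v_B(n)+O(\eta)+o(1)\Big).
\]
The second claim follows from (\ref{eq:tsu}) with $B=B_t$, on letting $\eta\to0$.

For the first claim put $B=B_{t/2}$ and use (\ref{eq:half}). Apply Theorem
\ref{main} for time $t/2$ to the first factor, with $E=A'$. Then apply it to the
second factor, whose butterfly set is $-K$, with $E=B$. We obtain
\[
I(A:A')_{\Psi_t}\ge I(B:B')_\Psi-o(tL^{d-1})=2S(B)_\omega-o(tL^{d-1}).
\]
By (\ref{eq:density}),
\[
S(AA')_{\Psi_t}=2S(A)_\omega-I(A:A')_{\Psi_t}
\le2s\,|A\setminus B_{t/2}|+o(tL^{d-1}).
\]
Let $\eta\to0$ again.
\end{proof}

\subsection*{An inequality for the dynamical entropy}
Let $d=1$, and put $v_B^+=\max K$ and $v_B^-=-\min K$. We recall the
Connes--Narnhofer--Thirring entropy \cite{CNT}. For a finite interval $X$ let
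\[
\mathcal H_t(X)=\sup_\sigma\Big(S(E)-\sum_{j=1}^tS(E_j)
+\sum_{j=1}^tI(E_j:X)_{\sigma_j}\Big),
\]
where $\sigma$ runs over the extensions of $\omega$ to classical systems
$E=E_1\cdots E_t$. Then $h_\omega(\tau_1)=\sup_X\lim_t\mathcal H_t(X)/t$.

Miyadera and Ohya \cite{MO} bounded a quantum dynamical entropy of spin chains
by means of a velocity determined by the interaction. The next result uses the
velocities of the state. It is a quantum counterpart of Shereshevsky's inequality
for cellular automata \cite{Sh}.

\begin{pro}\label{cnt}
$h_\omega(\tau_1)\le s\,(v_B^++v_B^-)$.
\end{pro}
\begin{proof}
Fix $X$ and $\eta>0$. Let $A$ be the union of the tiles that meet the interval
$[-(v_B^++2\eta)t,\,(v_B^-+2\eta)t]$. Let $g(t)$ be the supremum of
$\varepsilon(j,y-x)$ over $1\le j\le t$, $y\in X$ and $x\notin A$. This function
is rapid, by (\ref{eq:LR}) for $j\le\eta t/(2v_0)$ and by (\ref{eq:uniform}) for
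the other $j$. Choose the scales for $g$.

Let $C_1$ be the union of the tiles outside $A$ within distance $(v_0+1)t$ of
$X$. Given $\sigma$, Lemma \ref{forget} provides a sweep of $C_1$ at time $0$,
with isometry $\Phi$, whose output $\chi$ satisfies
\[
I(E:AC_1)_\chi\le I(E:A)_\sigma+o(t)\le S(A)_\omega+o(t).
\]
The last step uses that $E$ is classical.

Let $\xi$ be the GNS vector of $\sigma$, and let $P\in M_X$ be a Pauli string.
The proof of Lemma \ref{commute}, with the single operator $\tau_j(P)$ in place
of one of the sweeps, shows that $\|[\tau_j(P),\Phi]\xi\|$ is negligible.
Expanding observables of $EX$ in the Pauli strings of $X$, we see that $\sigma_j$
and $\chi\circ(\id\otimes\tau_j)$ differ negligibly on $EX$. By (\ref{eq:LR}), we
may also replace $\tau_j$ on $M_X$ by $\Pi_{A\cup C_1}\tau_j$. Data processing
and (\ref{eq:AFW}) then give
\[
I(E_j:X)_{\sigma_j}\le I(E_j:AC_1)_\chi+\mbox{negligible}.
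\]
By strong subadditivity,
\[
S(E)-\sum_jS(E_j)+\sum_jI(E_j:AC_1)_\chi
=S(E)-\sum_jS(E_j|AC_1)_\chi\le I(E:AC_1)_\chi .
\]
All errors are uniform in $\sigma$, so
$\mathcal H_t(X)\le s\,(v_B^++v_B^-+4\eta)\,t+o(t)$. Let $\eta\to0$.
\end{proof}

\section{Examples}\label{examples}
The first example shows that the butterfly velocity can give a much better bound
than any state-independent speed. It also shows that the averaging in Corollary
\ref{velocity} cannot be dropped. The second example gives cases of equality.

\subsection{A chain with conserved vacancies}
Let $d=1$ and $\beta=0$, with two qubits at each site. Let $n_x$ be a rank one
projection on the first qubit of $x$. Let $h_{\rm I}$ be the traceless
nearest-neighbour interaction of the critical transverse-field Ising chain,
acting on the second qubits of the sites $0$ and $1$. For a real constant
$\kappa$, take
\[
h=n_0n_1(h_{\rm I}+\kappa).
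\]
If $x$ lies strictly between $0$ and $z$, then $n_x$ commutes with the
Hamiltonian and with all observables at $0$ and at $z$. On the subspace $n_x=0$
the chain splits into two non-interacting halves. So the commutator in the
definition of $\varepsilon(t,z)$ vanishes unless all these $n_x$ equal $1$, and
\[
\varepsilon(t,z)\le2\cdot2^{-(|z|-1)/2}\qquad\mbox{for all }t .
\]
Hence $K=\{0\}$ and $v_B=0$. By Corollary \ref{velocity}, entanglement grows
sublinearly in the thermofield double, and on average in every ensemble of pure
product states. By Proposition \ref{cnt}, $h_\omega(\tau_1)=0$.

Now take the product state in which every $n_x$ equals $1$ and the second qubits
are polarized along the transverse field. It evolves as the Ising chain does.
Schuch, Wolf, Vollbrecht and Cirac \cite{SWVC} proved that in this quench the
entropy of a block much longer than $t$ grows at least linearly in $t$. If $e$ is
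the expectation of $h_{\rm I}$ in this state, its energy density is $e+\kappa$,
while that of $\omega$ is $\kappa/4$. The two agree for $\kappa=-4e/3$. So a
product state with the thermal energy density can have $v_E>0=v_B$.

\subsection{The shift}
Let $d=1$ and let $h$ act on a single site, so that $\omega$ is a product state
with one-site entropy $s$. As allowed by Remark \ref{general}, let $\tau_1$ be
the shift that carries $M_{\{x\}}$ to $M_{\{x-1\}}$. Then $\varepsilon(t,z)$
vanishes for $z\neq t$, and $K=\{0,1\}$.

In $\Psi_t$ the site $x+t$ is purified by the site $x'$. For an interval $A$ of
length at least $t$ we get $S(AA')_{\Psi_t}=2st$, which is the first bound of
Corollary \ref{velocity}. The dynamical entropy of the shift in a product state
is $s$ \cite{CNT}, which is the bound of Proposition \ref{cnt}.

\begin{rem}
We have not proved the converse prediction of \cite{JHN}, that in chaotic systems
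$\mathcal E(v)>|v|$ strictly inside the butterfly cone. Our proof also needs the
commutator to decay rapidly outside the cone. It does not cover a cone defined
only by a fixed threshold on the commutator.
\end{rem}

\end{document}
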